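\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
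\newcommand{\iu}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\lang}[1]{\langle#1\rangle}

\begin{document}

\title[Large-Degree Asymptotics for the Projective Plane]{A Short Proof of the All-Genus Large-Degree Asymptotics for the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guo, Tian and Xu on the complete large-degree expansion of the Gromov--Witten invariants of the projective plane in each fixed genus. In an orthonormal eigenbasis of quantum multiplication, a single scalar in the Givental--Teleman formula has a pole at the dominant singularity. The leading singular coefficient in every genus is then a monomial in three constants, whose value is forced by the third and fourth derivatives of the genus-zero potential. No entry of the $R$-matrix is computed, and genus one needs no separate argument.
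\end{abstract}

\maketitle

\section*{Introduction}

Gromov--Witten (GW) invariants are intersection numbers on moduli spaces of stable maps, and for the projective plane they answer a classical counting problem. Write $H$ for the class of a line in $\PP$. For $g\geq0$ and $d\geq1$, the invariant
\[
 N_{g,d}:=\int_{[\Mbar_{g,3d-1+g}(\PP,d)]^{\mathrm{vir}}}
 \prod_{j=1}^{3d-1+g}\ev_j^*H^2
\]
counts the irreducible curves of degree $d$ and geometric genus $g$ that contain $3d-1+g$ general points. We are concerned with its growth in $d$, which is governed by the singularities of
\[
 F_g(z):=\sum_{d\geq1}n_{g,d}\,e^{dz},
 \qquad
 n_{g,d}:=\frac{N_{g,d}}{(3d-1+g)!}.
\]
In genus zero, the Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equation takes the form
\begin{equation}\label{eq:wdvv}
 \Y F_0'''=\X,
 \qquad
 \X:=6F_0-33F_0'+54F_0''+(F_0'')^2,
 \qquad
 \Y:=27+2F_0'-3F_0''.
\end{equation}

The leading behavior of $n_{g,d}$ was predicted by Di Francesco and Itzykson \cite[Proposition~3 and Footnote~2]{DI}; see Zinger \cite{Zinger} for the history of the problem. Guzzetti \cite{Guzzetti} found that the canonical coordinates do not merge at the singularity of $F_0$, and that what degenerates is their relation to the flat coordinates. The full expansions for $g=0,1$ are due to Tian and Wei \cite[Theorems~1.1 and~1.2]{TW}. The remaining genera were settled by Guo, Tian and Xu \cite{GTX}, using the Givental--Teleman reconstruction theorem. This paper gives a simpler proof of their theorem, including the cases $g=0,1$.

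\subsection{Main theorem}

We write $\iu=\sqrt{-1}$ and
\[
 \lang{\tau_0^n\tau_2^m}_g:=\int_{\Mbar_{g,n+m}}\psi_{n+1}^2\cdots\psi_{n+m}^2 .
\]

\begin{theorem}[{\cite[Theorem~0.1]{GTX}}]\label{thm:main}
The abscissa of convergence $x_0$ of $F_0$ is finite, and $0<\X(x_0)<\infty$. There exist constants $a_{g,k}$ for which the following hold as $d\to\infty$, for each $N\geq1$.
\begin{enumerate}
\item In genus zero, $a_{0,0}>0$ and
\[
 n_{0,d}=e^{-dx_0}d^{-7/2}\Bigl(\sum_{k=0}^{N-1}a_{0,k}d^{-k}+O(d^{-N})\Bigr).
\]
\item In genus one,
\[
 n_{1,d}=e^{-dx_0}d^{-1}\Bigl(\frac1{48}+\sum_{k=1}^{N-1}a_{1,k}d^{-k+1/2}+O(d^{-N+1/2})\Bigr).
\]
\item In each genus $g\geq2$,
\[
 n_{g,d}=e^{-dx_0}d^{(5g-7)/2}\Bigl(\sum_{k=0}^{N-1}a_{g,k}d^{-k/2}+O(d^{-N/2})\Bigr).
\]
Here $a_{g,k}=0$ if $(5g-7-k)/2$ is a negative integer, and
\begin{equation}\label{eq:leading}
 a_{g,0}=\frac{\lang{\tau_2^{3g-3}}_g}{(3g-3)!\,(-15\iu a_5)^{g-1}\,\Gamma\bigl(\frac{5g-5}2\bigr)}>0,
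 \qquad
 a_5:=\frac{4\iu}{15}\sqrt{\frac{2\X(x_0)}3}.
\end{equation}
\end{enumerate}
In particular, $n_{g,d}^{1/d}\to e^{-x_0}$ for every $g\geq0$.
\end{theorem}

Like \cite{GTX}, we rely on the WDVV equation, the Givental--Teleman theorem and the Flajolet--Odlyzko transfer theorem. In \cite{GTX} the reconstruction is carried out in flat coordinates. This requires a structure theorem expressing $F_g$ rationally in genus-zero data, and a closed formula for the first coefficient $R_1$ of the $R$-matrix, given there in an appendix. That formula is substituted once to obtain $F_1'$, and again to find the growth of the quantum powers of $R_1\one$, which leads to \eqref{eq:leading}.

Two observations replace all of these steps. First, in an orthonormal eigenbasis of quantum multiplication, the only ingredient of the graph sum that blows up at $x_0$ is one structure constant. Hence the leading singular coefficient of $F_g^{(n)}$ is an intersection number times
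\[
 h^n\,c^{3g-3+n}\,\ell^{5g-5+2n}=(hc\ell^2)^{3g-3+n}\,(h^3\ell)^{1-g},
\]
where $h,c,\ell$ do not depend on $g$ or $n$. Second, these constants need not be computed. The same formula holds in genus zero, where it says that $h^3\ell$ and $hc\ell^2$ are the leading coefficients of $F_0'''$ and $F_0''''$.

Several ingredients come from earlier work. Section~\ref{sec:g0} is a condensed form of the argument in \cite{TW} and \cite[Section~2]{GTX}. The differential equation for the discriminant in Lemma~\ref{lem:disc}, and the dominance of the one-vertex graph, are from \cite[Section~4]{GTX}; we prove both directly. The orthonormal frame is the standard one of Dubrovin \cite{Dubrovin} and Givental \cite{Givental}. The role of $\lang{\tau_2^{3g-3}}_g$ in the most singular term goes back to Itzykson and Zuber \cite{IZ}, and Zvonkine \cite{Zvonkine} used it for Hurwitz numbers. Our second observation is in the spirit of the genus expansions in \cite{IZ,EYY}, which write the higher-genus free energies of topological gravity in terms of genus-zero quantities.

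\subsection{Plan of the paper}

Section~\ref{sec:tools} fixes notation and states the general results that we use. Section~\ref{sec:g0} describes the singularity of $F_0$. Section~\ref{sec:hg} treats all positive genera together and completes the proof of Theorem~\ref{thm:main}.

\section{Reconstruction and singularity analysis}\label{sec:tools}

Until their convergence is proved, the $F_g$ are formal series in $q=e^z$, and a prime means $\dd/\dd z=q\,\dd/\dd q$.

\subsection{The quantum product and the WDVV equation}

The Poincar\'e pairing on $H^*(\PP)$ is $\eta(H^i,H^j)=\delta_{i+j,2}$, and the grading operator $\mu=\diag(-1,0,1)$ is skew-adjoint for it. The quantum product at $t_0\one+t_1H+t_2H^2$ is defined by $\eta(H^i*H^j,H^k)=\Phi_{ijk}$, where subscripts denote partial derivatives of
\[
 \Phi=\tfrac12(t_0^2t_2+t_0t_1^2)+\sum_{d\geq1}n_{0,d}\,e^{dt_1}t_2^{3d-1}.
\]
We always work at $(t_0,t_1,t_2)=(0,z,1)$, where
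\begin{equation}\label{eq:table}
\begin{aligned}
 \Phi_{111}&=F_0''',&
 \Phi_{122}&=9F_0'''-9F_0''+2F_0',\\
 \Phi_{112}&=3F_0'''-F_0'',\qquad&
 \Phi_{222}&=27F_0'''-54F_0''+33F_0'-6F_0.
\end{aligned}
\end{equation}
The product is associative \cite{KM}. This means $\Phi_{222}=\Phi_{112}^2-\Phi_{111}\Phi_{122}$, which is \eqref{eq:wdvv}.

The Euler field $t_0\partial_{t_0}+3\partial_{t_1}-t_2\partial_{t_2}$ takes the value $E=3H-H^2$. By \eqref{eq:table}, the self-adjoint operator $\E=E*$ is given in the basis $\one,H,H^2$ by
\begin{equation}\label{eq:E}
 \E=\begin{pmatrix}0&A&B\\3&F_0''&A\\-1&3&0\end{pmatrix},
 \qquad
 \begin{aligned}
 A&:=6F_0''-2F_0',\\
 B&:=27F_0''-27F_0'+6F_0.
 \end{aligned}
\end{equation}
Its characteristic polynomial is $u^3-F_0''u^2+(B-6A)u+A^2-B(9+F_0'')$. As $n_{0,1}=1/2$, the constant term is $-27q+O(q^2)$, so this is an Eisenstein polynomial over $\CC[[q]]$. Thus $\E$ has distinct eigenvalues $u_1,u_2,u_3$ in the algebraically closed field $\KK$ of formal Puiseux series in $q$. Let $f_1,f_2,f_3$ be an $\eta$-orthonormal eigenbasis. The product $f_i*f_j$ lies in the eigenspaces of both $u_i$ and $u_j$, and $\one*f_i=f_i$. Hence
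\begin{equation}\label{eq:lambda}
 f_i*f_j=\delta_{ij}\lambda_if_i,
 \qquad
 \lambda_i=\eta(f_i*f_i,f_i)=\frac1{\eta(\one,f_i)},
\end{equation}
and the algebra is semisimple over $\KK$.

We also use the following fact \cite[Lecture~3]{Dubrovin}. Where $\Phi$ converges and multiplication by the Euler field has simple spectrum, its eigenvalues $u_i$ are local coordinates, and the $\partial/\partial u_i$ are the corresponding primitive idempotents. Since $H=\partial_{t_1}$, this gives
\begin{equation}\label{eq:canonical}
 H*f_i=u_i'\,f_i.
\end{equation}

\subsection{The graph sum}

For $2g-2+n>0$, let $\pi:\Mbar_{g,n+k}(\PP,d)\to\Mbar_{g,n}$ forget the map and the last $k$ markings, and put
\[
 \Omega_{g,n}(\gamma_1,\dots,\gamma_n):=
 \sum_{d,k\geq0}\frac{q^d}{k!}\,
 \pi_*\Bigl(\prod_{j=1}^n\ev_j^*\gamma_j\prod_{j=n+1}^{n+k}\ev_j^*H^2
 \cap[\Mbar_{g,n+k}(\PP,d)]^{\mathrm{vir}}\Bigr).
\]
For dimension reasons only finitely many $k$ contribute for each $d$. By the GW axioms \cite{KM}, these classes form a cohomological field theory with unit over $\KK$, with product $*$. The dimension and divisor axioms make it homogeneous, with Euler vector $E$ and grading operator $\mu$. They also give
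\begin{equation}\label{eq:integral}
 \int_{\Mbar_{g,n}}\Omega_{g,n}(H,\dots,H)=F_g^{(n)}+\text{constant},
\end{equation}
where the constant comes from $d=0$.

The reconstruction theorem for homogeneous semisimple theories with unit \cite{Givental}, \cite[Theorem~1]{Teleman} therefore applies to $\Omega$. (It is usually stated over $\CC$, to which $\KK$ is isomorphic as a field.) We state its integrated form, with the conventions of \cite[Sections~2 and~3.3]{PPZ}.

\begin{theorem}[Givental--Teleman]\label{thm:GT}
Let $R(\xi)=\sum_{k\geq0}R_k\xi^k$ be the unique series of endomorphisms with $R_0=\id$ and
\begin{equation}\label{eq:R}
 [R_{k+1},\E]=(k+\mu)R_k\qquad(k\geq0).
\end{equation}
Then
\begin{equation}\label{eq:graph}
 \int_{\Mbar_{g,n}}\Omega_{g,n}(H,\dots,H)
 =\sum_{G,(m_v)}\frac1{|\Aut G|\prod_vm_v!}
 \int_{\prod_v\Mbar_{g_v,n_v+m_v}}\Cont_{G,(m_v)}.
\end{equation}
Here $G$ runs over the stable graphs of genus $g$ with $n$ legs. A vertex $v$ has genus $g_v$ and valence $n_v$, and receives $m_v\geq0$ extra markings. The class $\Cont_{G,(m_v)}$ is the contraction of the following tensors:
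\begin{enumerate}
\item at a vertex $v$, the form $\sum_{i=1}^3\lambda_i^{2g_v-2+n_v+m_v}\,\eta(\,\cdot\,,f_i)^{\otimes(n_v+m_v)}$;
\item at a leg, the vector $R^{-1}(\psi)H=H+O(\psi)$;
\item at an extra marking, the vector $\psi\bigl(\one-R^{-1}(\psi)\one\bigr)=\psi^2R_1\one+O(\psi^3)$;
\item at an edge, the bivector $\bigl(\eta^{-1}-R^{-1}(\psi')\eta^{-1}R^{-1}(\psi'')^{\mathsf T}\bigr)/(\psi'+\psi'')$, which is a power series in the cotangent classes $\psi',\psi''$ of the two half-edges.
\end{enumerate}
\end{theorem}

The coefficients of the series in (2)--(4) are polynomials in the entries of the $R_k$.

\subsection{Regular functions and coefficient transfer}

Given $x_0\in\R$ and $\delta>0$, put
\[
 U:=\{\Re z<x_0+\delta\}\setminus\bigl([x_0,\infty)+2\pi\iu\Z\bigr),
 \qquad
 s:=\sqrt{x_0-z},\quad \Re s>0.
\]
The domain $U$ is simply connected. We call a holomorphic function on $U$ \emph{regular} if near $x_0$ it is the sum of a convergent power series in $s$. Its \emph{value at $x_0$} is the constant term of that series. Regular functions form a ring, whose units are the elements with no zero in $U\cup\{x_0\}$.

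\begin{lemma}\label{lem:transfer}
Suppose that $\varphi=\sum_{d\geq1}c_de^{dz}$ converges for $\Re z\ll0$. Suppose also that, for some integer $p\geq1$, the product $s^p\varphi$ extends to a regular function with value $L$ at $x_0$. Then there are constants $\alpha_k$ such that, for every $N\geq1$,
\[
 c_d=e^{-dx_0}\Bigl(\sum_{k=0}^{N-1}\alpha_k\,d^{(p-k)/2-1}+O\bigl(d^{(p-N)/2-1}\bigr)\Bigr).
\]
Moreover $\alpha_0=L/\Gamma(p/2)$, and $\alpha_k=0$ if $(p-k)/2-1$ is a negative integer.
\end{lemma}

\begin{proof}
By the identity theorem $\varphi$ is $2\pi\iu$-periodic on $U$. So it is a holomorphic function of $y=e^{z-x_0}$ on the slit disc $\{|y|<e^\delta\}\setminus[1,\infty)$, with Taylor coefficients $c_de^{dx_0}$. Since $\sqrt{1-y}=s+O(s^3)$ is a local coordinate at $s=0$, near $y=1$ there is a convergent expansion
\[
 \varphi=\sum_{k\geq0}b_k(1-y)^{(k-p)/2},\qquad b_0=L.
\]
The Flajolet--Odlyzko theorem \cite[Theorem~VI.3]{FS} states that a function which is holomorphic on the slit disc and $O(|1-y|^{-\nu})$ at $1$, with $\nu\in\R$, has Taylor coefficients $O(d^{\nu-1})$. Apply it to $\varphi$ minus the terms with $k<N$. As for those terms, the coefficient of $y^d$ in $(1-y)^{-\nu}$ is $\binom{d+\nu-1}{d}$. For an integer $\nu\leq0$ it vanishes when $d$ is large. For any other $\nu$ it has a complete expansion $d^{\nu-1}\Gamma(\nu)^{-1}(1+e_1d^{-1}+e_2d^{-2}+\cdots)$ by Stirling's formula, and for an integer $\nu\geq1$ it is a polynomial in $d$. Thus no negative integer power of $d$ occurs.
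\end{proof}

\section{Genus zero}\label{sec:g0}

We shall twice use a consequence of Cauchy's existence theorem. If a solution of a holomorphic differential system along a segment has a finite limit at an endpoint, and the system is holomorphic at the limiting point, then the solution extends holomorphically to a disc about that endpoint.

\begin{proposition}\label{prop:g0}
The abscissa of convergence $x_0$ of $F_0$ is finite, and $0<\X(x_0)<\infty$. For small $\delta$, the functions $F_0$, $F_0'$, $F_0''$, $s/\Y$ and $sF_0'''$ are regular. The value of $sF_0'''$ at $x_0$ is
\[
 \beta:=\sqrt{\X(x_0)/6}>0.
\]
\end{proposition}

\begin{proof}
Comparing coefficients in \eqref{eq:wdvv} gives
\[
 (3d-1)(3d-2)(3d-3)\,n_{0,d}
 =\sum_{\substack{k+l=d\\k,l\geq1}}\bigl(k^2l^2+(3k^2-2k)l^3\bigr)n_{0,k}n_{0,l}
 \qquad(d\geq2).
\]
Hence all $n_{0,d}$ are positive. The factor on the left is at least $3d^3$, and the weight on the right is at most $3dk^2l^2$. So $d^2n_{0,d}\leq\sum_{k+l=d}(k^2n_{0,k})(l^2n_{0,l})$, and comparison with the Catalan numbers gives $d^2n_{0,d}\leq4^d$. Thus $x_0>-\infty$.

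For real $z<x_0$ we have $F_0'''>0$. We also have $\X>0$, since $54d^2-33d+6>0$ shows that $\X$ has positive coefficients. Therefore $\Y>0$, that is,
\[
 \sum_{d\geq1}(3d^2-2d)\,n_{0,d}\,e^{dz}<27 .
\]
It follows that $x_0<\infty$, that the series $F_0,F_0',F_0''$ converge uniformly on $\Re z\leq x_0$, and that $0<\X(x_0)<\infty$. Equation \eqref{eq:wdvv} continues $F_0$ across each point of the line $\Re z=x_0$ at which $\Y\neq0$. By Pringsheim's theorem $F_0$ is singular at $x_0$, so $\Y(x_0)=0$. Consequently
\[
 \Y(z)=\sum_{d\geq1}(3d^2-2d)\,n_{0,d}\,\bigl(e^{dx_0}-e^{dz}\bigr)
\]
has positive real part whenever $\Re z\leq x_0$ and $z\notin x_0+2\pi\iu\Z$.

To study the point $x_0$, take $w=F_0''$ as the independent variable. On $(-\infty,x_0)$ it increases to $w_0=F_0''(x_0)$, and
\[
 \frac{\dd}{\dd w}\,(z,\ F_0,\ F_0')=\frac{\Y}{\X}\,(1,\ F_0',\ w).
\]
As $\X(x_0)\neq0$, the three functions extend holomorphically to $w=w_0$, where their derivatives vanish. So $\Y=27+2F_0'-3w=3(w_0-w)+O((w_0-w)^2)$, and integration gives
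\[
 s^2=x_0-z=\frac{3}{2\X(x_0)}(w_0-w)^2+O\bigl((w_0-w)^3\bigr).
\]
Thus $s$ is a local coordinate at $w_0$. Hence $F_0,F_0',F_0''$ are convergent power series in $s$, and $\Y=\sqrt{6\X(x_0)}\,s+O(s^2)$.

We have now continued $F_0$, with $\Y\neq0$, to a small disc about each point of the line $\Re z=x_0$, the discs about $x_0+2\pi\iu\Z$ being slit. The continuations agree on overlaps, because they agree to the left of the line. By periodicity and compactness, these discs and the half-plane $\Re z<x_0$ cover $U$ when $\delta$ is small. Finally, $sF_0'''=\X\cdot s/\Y$ is regular with value $\beta$ at $x_0$.
\end{proof}

From now on $x_0$ and $\delta$ are as in Proposition~\ref{prop:g0}.

\begin{corollary}\label{cor:g0}
Part \textup{(1)} of Theorem~\ref{thm:main} holds, with $a_{0,0}=\beta/\sqrt\pi$.
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:transfer} with $\varphi=F_0'''$ and $p=1$, and divide by $d^3$. The terms with odd $k$ vanish.
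\end{proof}

\section{Positive genus}\label{sec:hg}

We first show that every ingredient of the graph sum is regular, except for one of the $\lambda_i$.

\begin{lemma}\label{lem:disc}
The matrix $\E$ has distinct eigenvalues at every point of $U\cup\{x_0\}$.
\end{lemma}

\begin{proof}
The discriminant $\D=\prod_{i<j}(u_i-u_j)^2$ is a polynomial in $F_0,F_0',F_0''$, so it is regular. It is a nonzero series in $q$, so it does not vanish for $\Re z\ll0$. Applying the matrix \eqref{eq:E} to the vector $E=3H-H^2$ gives
\[
 E*E+9E+(B-3A)\one=\Y H.
\]
By \eqref{eq:canonical}, for $\Re z\ll0$ all three eigenvalues therefore satisfy $\Y u_i'=u_i^2+9u_i+B-3A$. Hence $\Y(u_i-u_j)'=(u_i+u_j+9)(u_i-u_j)$. Since $u_1+u_2+u_3=F_0''$, we obtain
\[
 \frac{\dd\D}{\D}=\frac{4F_0''+54}{\Y}\,\dd z=-2\,(4F_0''+54)\,\frac s\Y\,\dd s,
\]
and this identity persists on $U$. A zero of $\D$ in $U$ or at $s=0$ would be a pole of the left side. By Proposition~\ref{prop:g0}, the right side has no pole.
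\end{proof}

\begin{lemma}\label{lem:regular}
The Puiseux series $u_i$ and $\lambda_i$, the coordinates of the $f_i$, and the entries of the $R_k$ converge for $\Re z\ll0$ and extend holomorphically to $U$. The $u_i$, $f_i$ and $R_k$ are regular. After renumbering, so are $s\lambda_1$, $\lambda_2$ and $\lambda_3$.
\end{lemma}

\begin{proof}
The $u_i$ and the coordinates of the $f_i$ are algebraic over the field of convergent Laurent series in $q$. By Puiseux's theorem they converge, and setting $q^{1/r}=e^{z/r}$ makes them holomorphic for $\Re z\ll0$. The eigenvalues and unit eigenvectors of a self-adjoint operator with simple spectrum are unique up to order and signs, and locally they depend holomorphically on the operator. By Lemma~\ref{lem:disc} and the monodromy theorem, $u_i$ and $f_i$ thus extend to $U$. They are holomorphic in $s$ at $s=0$, because $\E$ is holomorphic there and has simple spectrum.

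In the basis $(f_i)$, the matrix of $\mu$ is regular and skew-symmetric, so its diagonal vanishes. The off-diagonal part of \eqref{eq:R} at level $k$ and its diagonal part at level $k+1$ read
\[
 (R_{k+1})_{ij}=\frac{\bigl((k+\mu)R_k\bigr)_{ij}}{u_j-u_i}\quad(i\neq j),
 \qquad
 (R_{k+1})_{ii}=-\frac1{k+1}\sum_{j\neq i}\mu_{ij}(R_{k+1})_{ji}.
\]
By induction every $R_k$ converges and is regular. This also holds in the basis $\one,H,H^2$, since the frame $(f_i)$ is regular and orthonormal.

By \eqref{eq:table} and Proposition~\ref{prop:g0}, each $s\lambda_i=s\,\eta(f_i*f_i,f_i)$ is regular. By \eqref{eq:lambda}, each $1/\lambda_i=\eta(\one,f_i)$ is regular too. The values of the $\eta(\one,f_i)$ at $x_0$ are the coordinates of the nonzero vector $\one$ in an orthonormal basis, and their squares add up to $\eta(\one,\one)=0$. So at least two of them are nonzero, and the two corresponding $\lambda_i$ are regular.
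\end{proof}

\begin{theorem}\label{thm:local}
Let $2g-2+n>0$, and put $M=3g-3+n$ and $p=5g-5+2n$. Then $F_g^{(n)}$ converges for $\Re z\ll0$, and $s^pF_g^{(n)}$ extends to a regular function whose value at $x_0$ is
\[
 L_{g,n}=\frac{\lang{\tau_0^n\tau_2^M}_g}{M!\;2^M\beta^{\,g-1}}.
\]
\end{theorem}

\begin{proof}
Consider a term of \eqref{eq:graph} with $e$ edges and $m=\sum_vm_v$ extra markings. By Lemma~\ref{lem:regular}, it is a homogeneous polynomial in $\lambda_1,\lambda_2,\lambda_3$ with regular coefficients, of degree
\[
 \sum_v(2g_v-2+n_v+m_v)=2g-2+n+m .
\]
The space of integration has complex dimension $M-e+m$, and the extra markings contribute degree at least $2m$ to the integrand. So the term vanishes unless $m\leq M-e$. The sum is therefore finite, and its degree in the $\lambda_i$ is at most $2g-2+n+M=p$. In view of \eqref{eq:integral}, this proves the convergence of $F_g^{(n)}$ and the regularity of $s^pF_g^{(n)}$.

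Only terms of degree exactly $p$ contribute to the value at $x_0$. As $p\geq1$, the constant in \eqref{eq:integral} does not contribute. Degree $p$ forces $e=0$ and $m=M$. The graph then has one vertex, and for dimension reasons each leg carries $H$ and each extra marking carries $\psi^2R_1\one$. This term equals
\[
 \frac{\lang{\tau_0^n\tau_2^M}_g}{M!}\sum_{i=1}^3\eta(H,f_i)^n\,\eta(R_1\one,f_i)^M\,\lambda_i^p .
\]
Let $h$, $c$ and $\ell$ be the values at $x_0$ of $\eta(H,f_1)$, $\eta(R_1\one,f_1)$ and $s\lambda_1$. Since $\lambda_2$ and $\lambda_3$ are regular,
\begin{equation}\label{eq:monomial}
 L_{g,n}=\frac{\lang{\tau_0^n\tau_2^M}_g}{M!}\;h^nc^M\ell^{\,p}.
\end{equation}

Now take $g=0$. Proposition~\ref{prop:g0} gives $F_0'''=\beta s^{-1}+O(1)$. Differentiating this Laurent series with $\dd s/\dd z=-1/(2s)$ gives $F_0''''=\frac12\beta s^{-3}+O(s^{-2})$. As $\lang{\tau_0^3}_0=\lang{\tau_0^4\tau_2}_0=1$, the cases $n=3$ and $n=4$ of \eqref{eq:monomial} become
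\[
 h^3\ell=\beta,\qquad h^4c\,\ell^3=\tfrac12\beta .
\]
Since $\beta\neq0$, it follows that $hc\ell^2=1/2$. For general $g$ and $n$ we conclude that
\[
 h^nc^M\ell^{\,p}=(hc\ell^2)^M(h^3\ell)^{1-g}=2^{-M}\beta^{1-g}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $x_0$ and part (1) are Proposition~\ref{prop:g0} and Corollary~\ref{cor:g0}.

For part (2), take $(g,n)=(1,1)$ in Theorem~\ref{thm:local}. Then $p=2$, and $\lang{\tau_0\tau_2}_1=\int_{\Mbar_{1,1}}\psi_1=1/24$ by the string equation, so $L_{1,1}=1/48$. Apply Lemma~\ref{lem:transfer} to $F_1'$ and divide by $d$. The terms with even $k\geq2$ vanish.

For part (3), take $n=0$. Then $p=5g-5$ and
\[
 L_{g,0}=\frac{\lang{\tau_2^{3g-3}}_g}{(3g-3)!\,(8\beta)^{g-1}},
 \qquad
 8\beta=4\sqrt{\frac{2\X(x_0)}3}=-15\iu a_5 .
\]
Lemma~\ref{lem:transfer}, applied to $F_g$, yields the expansion, the vanishing of the stated coefficients, and the formula for $a_{g,0}$. By \cite[Section~6]{IZ},
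\[
 \lang{\tau_2^{3g-3}}_g=\frac{2^g(3g-3)!}{(5g-5)(5g-3)}\,\phi_g,
\]
where $\phi_1=\frac1{24}$ and $\phi_{j+1}=\frac{25j^2-1}{24}\phi_j+\frac12\sum_{i=1}^j\phi_i\phi_{j+1-i}$ for $j\geq1$. Every $\phi_j$ is positive, so $a_{g,0}>0$.

In each genus the leading coefficient is positive, and hence $n_{g,d}^{1/d}\to e^{-x_0}$.
\end{proof}

\begin{remark}
Eliminating $\beta$ and $s$ from Theorem~\ref{thm:local} shows how genus zero controls the other genera. As $z\to x_0$ in $U$,
\[
 F_1'\sim\frac1{24}\,\frac{F_0''''}{F_0'''},
 \qquad
 F_g\sim\frac{\lang{\tau_2^{3g-3}}_g}{(3g-3)!}
 \left(\frac{(F_0'''')^3}{(F_0''')^4}\right)^{g-1}\quad(g\geq2).
\]
\end{remark}

\begin{thebibliography}{GTX26}

\bibitem[DI95]{DI}
P.~Di Francesco and C.~Itzykson, \emph{Quantum intersection rings}, The Moduli Space of Curves, Progr. Math., vol.~129, Birkh\"auser, Boston, 1995, pp.~81--148.

\bibitem[Dub96]{Dubrovin}
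B.~Dubrovin, \emph{Geometry of 2D topological field theories}, Integrable Systems and Quantum Groups, Lecture Notes in Math., vol.~1620, Springer, Berlin, 1996, pp.~120--348.

\bibitem[EYY95]{EYY}
T.~Eguchi, Y.~Yamada, and S.-K.~Yang, \emph{On the genus expansion in the topological string theory}, Rev. Math. Phys. \textbf{7} (1995), 279--309.

\bibitem[FS09]{FS}
P.~Flajolet and R.~Sedgewick, \emph{Analytic Combinatorics}, Cambridge University Press, Cambridge, 2009.

\bibitem[Giv01]{Givental}
A.~B.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem[GTX26]{GTX}
S.~Guo, G.~Tian, and T.~Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883, 2026.

\bibitem[Guz05]{Guzzetti}
D.~Guzzetti, \emph{The singularity of Kontsevich's solution for $QH^*(\mathbb{CP}^2)$}, Math. Phys. Anal. Geom. \textbf{8} (2005), 41--58.

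\bibitem[IZ92]{IZ}
C.~Itzykson and J.-B.~Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A \textbf{7} (1992), 5661--5705.

\bibitem[KM94]{KM}
M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem[PPZ15]{PPZ}
R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on $\Mbar_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. \textbf{28} (2015), 279--309.

\bibitem[Tel12]{Teleman}
C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. \textbf{188} (2012), 525--588.

\bibitem[TW18]{TW}
G.~Tian and D.~Wei, \emph{Asymptotic of enumerative invariants in $\mathbb{C}P^2$}, Peking Math. J. \textbf{1} (2018), 125--140.

\bibitem[Zin19]{Zinger}
A.~Zinger, \emph{Some conjectures on the asymptotic behavior of Gromov--Witten invariants}, Handbook for Mirror Symmetry of Calabi--Yau and Fano Manifolds, Adv. Lect. Math., vol.~47, Higher Education Press and International Press, 2019, pp.~523--550.

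\bibitem[Zvo05]{Zvonkine}
D.~Zvonkine, \emph{Enumeration of ramified coverings of the sphere and 2-dimensional gravity}, arXiv:math/0506248, 2005.

\end{thebibliography}

\end{document}
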